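# The Second-Order Rate of Reconstruction from Substrings with Partial Overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study codes whose words can be recovered from any collection of substrings of length at least $\ell_{\min}$ that cover the word with overlaps of at least $\ell_{\mathrm{over}}$. For $\ell_{\min}\approx a\log n$ and $\ell_{\mathrm{over}}\approx\gamma\ell_{\min}$, the optimal rate is known to tend to $\frac{1-1/a}{1-\gamma}$, and the known bounds are about $(\log n)^{-1/2}$ apart. For $\gamma<1/a$ we show that the optimal rate exceeds its limit by $\frac{\log\log n+O(1)}{a(1-\gamma)\log n}$. At the critical overlap $\gamma=1/a$ we show that the second-order term changes sign and has smaller order. The upper bounds on the redundancy are cases of one formula, valid for a wide range of read lengths and overlaps. Outside a narrow window around the critical overlap, this formula is exact up to a constant number of symbols per read. We also construct codes with deterministic polynomial-time encoders and decoders whose rate is within $O(\log\log n/\log n)$ of the optimum.

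## I. Introduction

A sequencing device does not return a stored DNA strand in one piece. It returns an unordered collection of substrings, called reads, and the decoder has to assemble them. Coding for this task has been studied when all substrings of a given length are available [3]–[7], and when the reads do not overlap at all, which is the torn-paper problem [8], [9].

Yehezkeally, Bar-Lev, Marcovich and Yaakobi [1] introduced a worst-case model between these extremes. Every read has length at least $\ell_{\min}$, and consecutive reads share at least $\ell_{\mathrm{over}}$ symbols. They considered

$$\ell_{\min}=\lceil a\log n\rceil,\qquad \ell_{\mathrm{over}}=\lceil\gamma\ell_{\min}\rceil,\qquad a>1,\quad 0<\gamma\le 1/a. \tag{1}$$

Put $R_0\triangleq\frac{1-1/a}{1-\gamma}$. They proved that every code has rate at most $R_0+O(\log\log n/\log n)$ [1, Lem. 8]. They also constructed efficient codes of rate $R_0-O((\log n)^{\delta-1/2})$ for any small $\delta>0$ [1, Th. 15]. Wei, Schwartz and Ge [2] attained the same limit in the presence of substitutions, and treated multiple strands. As far as we know, even the sign of the second-order term was open.

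In this paper we determine that term for all $\gamma<1/a$, with an error of $O(1/\log n)$ in the rate. Our bounds also apply well beyond (1). There the usual converse, which counts the possible multisets of equally spaced reads [1], [7], is no longer tight, and we let the channel choose its cuts according to the content of the string. Near the critical overlap $\ell_{\mathrm{over}}=\log n$ we give a separate construction, which places parity checks on the way a string passes through its repeats. Finally, we reduce the rate loss of efficient codes from about $(\log n)^{-1/2}$ to $O(\log\log n/\log n)$.

Several of our tools come from earlier work. Counting repeat-free strings by the local lemma follows [5], [6]. One of our cutting rules adapts the mod-minimizer of Groot Koerkamp and Pibiri [10]. Labelling the edges of a bipartite graph so that different matchings have different sums is a theme of Kane, Lovett and Rao [11]. Our efficient construction uses synchronization markers as in [1], [9], and an interleaved de Bruijn pilot as in [8].

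The paper proceeds as follows. Section II fixes notation and states the results, and Section III collects facts on repeat-free strings. Section IV proves the converse bounds. Sections V and VI prove the existence of good codes below and near the critical overlap, respectively. Section VII presents the efficient construction, and Section VIII lists what remains open.

## II. Definitions and Preliminaries

Let $\Sigma$ be an alphabet of fixed size $q\ge2$ containing $0$ and $1$. Logarithms are to base $q$, and $[n]\triangleq\{0,\dots,n-1\}$. The $\ell$-substring of $\boldsymbol x$ at location $i$ is $\boldsymbol x_{i+[\ell]}$. We abbreviate $L\triangleq\ell_{\min}$ and $V\triangleq\ell_{\mathrm{over}}$.

A *trace* of $\boldsymbol x\in\Sigma^n$ is a multiset of *reads* $\boldsymbol x_{i_j+[\ell_j]}$, $1\le j\le m$, where $0=i_1<\dots<i_m$, $i_m+\ell_m=n$, all $\ell_j\ge L$, and $i_j+\ell_j-i_{j+1}\ge V$ for $j<m$. In particular, every $(V+1)$-substring of $\boldsymbol x$ lies within a read. A *trace code* is a set $\mathcal C\subseteq\Sigma^n$ in which no two words have a common trace. Its redundancy is $n-\log|\mathcal C|$ and its rate is $\frac1n\log|\mathcal C|$. Let $\rho$ be the least redundancy of a trace code, and let $R^*\triangleq1-\rho/n$.

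Denote

$$d\triangleq L-V,\qquad K\triangleq n/d,\qquad A\triangleq\log n-V,\qquad A^+\triangleq\max\{A,0\}.$$

Thus $K$ is roughly the number of reads when all lengths and overlaps are minimal. Throughout, $n$ is sufficiently large and, for a fixed $\epsilon\in(0,1)$,

$$L\ge\log n+\epsilon d,\qquad d\ge L^{\epsilon},\qquad V\ge\log d,\qquad \log L\le\sqrt{\log n}. \tag{2}$$

The first condition says that $A\le(1-\epsilon)d$, which keeps the rate away from zero. By the last, every fixed power of $L$ is $o(K)$. The parameters (1) satisfy (2) for a suitable $\epsilon$. Implied constants depend only on $q,\epsilon$, or on $q,a,\gamma$ under (1).

**Theorem 1.** *Let $\Phi\triangleq A^+-\log(1+A^+d/L)$. Then*

$$K\big(\Phi-O(1)\big)\le\rho\le K\big(\Phi+O((\log L)^{4/5})\big).$$

*If $A\ge4\log L$ or $A\le-\epsilon\log L$, then $\rho=K(\Phi+O(1))$.*

**Theorem 2.** *Assume (1).*

1. *If $\gamma<1/a$, then*
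$$R^*=\frac{1-1/a}{1-\gamma}+\frac{\log\log n}{a(1-\gamma)\log n}+O\Big(\frac1{\log n}\Big).$$
2. *If $\gamma=1/a$, then*
$$\Omega\Big(\frac{\log\log\log n}{\log n}\Big)\le 1-R^*\le O\Big(\frac{(\log\log n)^{4/5}}{\log n}\Big).$$
3. *In both cases there are trace codes of rate $R_0-O(\log\log n/\log n)$ with deterministic polynomial-time encoders and decoders.*

Theorem 1 combines Theorems 6, 8 and 11 below with the remark after Lemma 3. Under (1) we have $d=a(1-\gamma)\log n+O(1)$ and $A=(1-\gamma a)\log n+O(1)$, so $1-A/d=R_0+O(1/\log n)$. Hence Theorem 1 gives part 1 of Theorem 2 and the upper bound in part 2. The remaining claims are Theorems 7 and 13. Part 2 shows that the error term of Theorem 1 cannot be $O(1)$ for all $A$.

## III. Repeat-Free Strings

Let

$$k\triangleq\lceil\log n+3\log L\rceil,\qquad D\triangleq k-V.$$

By (2), $L-k\ge\epsilon d/2$. Let $\mathcal{RF}$ be the set of strings in $\Sigma^n$ whose $k$-substrings are all distinct.

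**Lemma 3.** *Let $\boldsymbol x\in\Sigma^n$ be uniform. Consider a family of events, each determined by at most $L^{3/2}$ coordinates. Suppose that for each coordinate, the events using it have total probability at most $3L^{-2}$. Then no event occurs with probability at least $e^{-12n/L^2}$.*

*Proof.* The Lovász local lemma [12, Lem. 5.1.1] states the following. If numbers $y_E\in[0,1)$ satisfy $\Pr(E)\le y_E\prod(1-y_{E'})$, the product being over the other events that share a coordinate with $E$, then no event occurs with probability at least $\prod_E(1-y_E)$. Take $y_E=2\Pr(E)$. The events meeting a given one have total probability at most $3L^{-1/2}\le1/4$, so the condition holds. Finally, $\sum_E\Pr(E)\le3n/L^2$. ∎

We call the sum in the lemma the *load* of the family. Two given $k$-substrings agree with probability $q^{-k}$, even if they overlap. These events have load at most $knq^{-k}\le L^{-2}$, so $|\mathcal{RF}|\ge q^ne^{-12n/L^2}$.

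*Remark.* Strings whose $V$-substrings are all distinct form a trace code [1, Lem. 1], [3]. Hence Theorem 1 holds when $V\ge k$, where $\Phi=0$. In Sections V and VI we may therefore assume $D\ge1$.

The next lemma replaces an arbitrary common trace by a canonical one.

**Lemma 4.** *Let $D\ge1$. Let $\boldsymbol x\ne\boldsymbol y$ in $\mathcal{RF}$ have the same $k$-prefix, the same $k$-suffix and a common trace. Then there are strings $\boldsymbol u_1,\dots,\boldsymbol u_m$ of length at least $L$, called pieces, with the following properties.*

1. *Each piece occurs exactly once in $\boldsymbol x$ and once in $\boldsymbol y$. Both strings begin with $\boldsymbol u_1$ and end with $\boldsymbol u_m$.*
2. *In each string, consecutive pieces overlap in at least $V$ and fewer than $k$ symbols. Their locations are at least $\epsilon d/2$ apart, and $2\le m\le2K/\epsilon$.*
3. *Each piece other than $\boldsymbol u_m$ is followed by different symbols in $\boldsymbol x$ and $\boldsymbol y$. Each piece other than $\boldsymbol u_1$ is preceded by different symbols.*

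*Proof.* Each read occurs exactly once in each string. Extend it in both directions for as long as the two strings agree, and let the pieces be the distinct results.

If two pieces overlap in $k$ symbols in one string, then they are aligned in the same way in the other, and by maximality they coincide. So no piece contains another, and overlaps are shorter than $k$. Every $(V+1)$-substring lies in a piece, so consecutive overlaps have length at least $V$. The remaining claims follow from $L-k\ge\epsilon d/2$, the common prefix and suffix, and maximality. ∎

## IV. Bounds

In this section we bound $\rho$ from below. All traces used here are given by *cuts* $0=c_0<c_1<\dots<c_m\le n-L$ with $c_{j+1}\ge c_j+d$. The reads occupy $[c_j,c_{j+1}+V)$ and $[c_m,n)$. Reads other than the first and the last are called *interior*.

**Lemma 5.** *Let $\mathrm{wt}:\Sigma^*\to[0,1/2]$ have total weight $O(K)$. Suppose every $\boldsymbol x\in\Sigma^n$ has a trace in which the product of the weights of the reads is at least $q^{-(1-\beta)n-O(K)}$. Then $\rho\ge\beta n-O(K)$.*

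*Proof.* Summed over all finite multisets of strings, the product of weights equals $\prod_{\boldsymbol u}(1-\mathrm{wt}(\boldsymbol u))^{-1}\le e^{O(K)}$. Distinct codewords have distinct traces. ∎

**Theorem 6.** $\rho\ge K(\Phi-O(1))$.

*Proof.* We may assume that $A$ exceeds a large constant. In each of two cases we choose $1\le\tau\le d$ so that

$$\beta\triangleq\frac{A-\log d+\log\tau}{d}$$

satisfies $\beta d=\Phi+O(1)$. Then $0\le\beta\le A/d\le1-\epsilon$ and $q^{V+\beta d}=K\tau$. A string that is assigned several weights receives the largest, and all unassigned weights are zero.

*Case 1: $V<8d$.* Let $\tau=q^h$ be the largest power of $q$ not exceeding $\max\{1,d/(8A\ln q)\}$. Then $\tau=\Theta(d/A)$, as required, and $h\le\min\{d,V\}$. Let $\boldsymbol z=0^{h-1}1$, or the empty string if $h=0$.

Let $\sigma$ be the first location of $\boldsymbol z$ in a uniformly random sequence. We claim that $\mathbb E\,q^{\beta\sigma}\le6$, which is trivial for $h=0$. For $h\ge1$, two occurrences of $\boldsymbol z$ are either independent or mutually exclusive. By inclusion–exclusion, $\boldsymbol z$ occurs at one of $\tau$ consecutive locations with probability at least $1/2$. Hence $\Pr(\sigma\ge2j\tau)\le2^{-j}$, and the claim follows from $q^{2\beta\tau}<3/2$.

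Let $c_{j+1}$ be the first location of $\boldsymbol z$ in $[c_j+d,n-L]$, and stop when there is none. An interior read of length $L+t$ begins with $\boldsymbol z$, and its first occurrence of $\boldsymbol z$ from location $d$ onward is at $d+t$. There are $q^{L+t}\tau^{-1}\Pr(\sigma=t)$ such strings. Give each the weight $q^{-(1-\beta)(d+t)}$. Their total weight is $K\,\mathbb E\,q^{\beta\sigma}\le6K$.

A first or last read of length $L+t$ has no $\boldsymbol z$ at locations $d,\dots,t-1$. By Markov's inequality there are at most $6q^{L+t-\beta(t-d)}$ such strings. Give each the weight $q^{-(1-\beta)t-2L}/n$, for a total of at most $6$. The product of weights over the trace is at least $q^{-(1-\beta)n-4L}n^{-2}$, so Lemma 5 applies.

*Case 2: $V\ge8d$.* Let $g=\lfloor V/(8d)\rfloor$, $h=\lfloor V/2\rfloor$ and $\tau=\min\{d,\lceil gd/A\rceil\}$. Then $\tau=\Theta(\min\{d,L/A\})$, as required. Fix a linear order on $\Sigma^h$, to be chosen below.

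The cuts are made in rounds. From the current cut $c$, examine the $h$-substrings at the locations

$$c+(2g+j)d+s,\qquad j\in[g],\ s\in[\tau].$$

Let $(j^*,s^*)$ give the leftmost minimum. The next $g$ cuts are $c+s^*+id$ for $1\le i\le g$, and we stop before exceeding $n-L$. All examined substrings lie within the $V$-substring at $c$, and also within the $V$-substring at each of these $g$ cuts. In particular, $s^*$ is a function of the $V$-substring at $c$.

Let $\mathcal S$ be the set of $\boldsymbol v\in\Sigma^V$ with the following property. For some $b\in[3g]$ and some choice of two signs, the locations

$$bd\pm jd\pm s,\qquad j\in[\lceil g/2\rceil],\ s\in[\lceil\tau/2\rceil],$$

all carry $h$-substrings of $\boldsymbol v$, and the one at $bd$ is minimal among them. Every cut other than $c_0$ carries a member of $\mathcal S$.

Choose the order at random. A string $\boldsymbol v$ with distinct $h$-substrings then lies in $\mathcal S$ with probability at most $12g\cdot4/(g\tau)$. The other strings form a fraction at most $V^2q^{-h}\le1/\tau$. So some order gives $|\mathcal S|\le49q^V/\tau$.

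An interior read begins with some $\boldsymbol v\in\mathcal S$ and has length $L+t$ with $t\in\{0,s^*(\boldsymbol v)\}$. Give each such string the weight $q^{-(1-\beta)d-t}$. Their total weight is at most $2|\mathcal S|q^{\beta d}\le98K$. The first and last reads are shorter than $3L$, and we give all strings of length at most $3L$ the weight $q^{-3L}$.

There are at most $K/g+1$ rounds, and $\beta\tau\le2g$. So the product of weights over the trace is at least $q^{-(1-\beta)n-2K-2g-6L}$, and Lemma 5 applies. ∎

Theorem 6 says nothing when $A=O(1)$. There the channel can exploit the few $V$-substrings that happen to occur many times.

**Theorem 7.** *Assume (1) with $\gamma=1/a$. Then $\rho=\Omega(K\log\log d)$.*

*Proof.* Let $r=\lfloor\sqrt{\log d}\rfloor$ and $w=\lfloor\frac12\log d\rfloor$. A *block* is an interval of locations $[jd,(j+1)d)\subseteq[0,n-L]$ with $j\ge1$. There are $K-O(1)$ blocks. A block is *bad* if it contains a location whose $L$-substring occurs earlier, or whose $V$-substring occurs fewer than $d$ locations earlier.

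*Step 1: typical strings.* We show that all but a fraction $q^{-K\log r}$ of the strings satisfy:

- (a) fewer than $K/(50r)$ blocks are bad;
- (b) in every set of at least $K/2$ blocks, some $V$-substring occurs $r$ times.

Given all earlier symbols, a block is bad with probability at most $d(nq^{-L}+dq^{-V})=n^{-\Omega(1)}$. Any set of blocks contains a constant fraction that are $L+d$ apart. Hence (a) fails with probability at most $2^Kn^{-\Omega(K/r)}$.

For (b), fix a set of blocks and consider its $N\ge n/(4w)$ locations divisible by $w$. Write the $V$-substring at such a location as $\boldsymbol u\boldsymbol b$ with $|\boldsymbol b|=w$. The parts $\boldsymbol b$ are disjoint, and each is independent of everything to its left. We may therefore generate them by giving each $\boldsymbol u\in\Sigma^{V-w}$ an independent uniform sequence of $w$-strings, and always taking the next unused entry. Let $\tau_{\boldsymbol u}\le rq^w$ be the number of entries until some value has appeared $r$ times. If (b) fails for this set, then $\sum_{\boldsymbol u}\tau_{\boldsymbol u}\ge N$.

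Among $t=\lceil q^w/w^2\rceil$ entries, the expected number of values appearing at least $r$ times is at least $\frac12q^w(rw^2)^{-r}$, which tends to infinity. These events are negatively correlated. By Chebyshev's inequality one of them occurs with probability at least $1/2$, so $\mathbb E\tau_{\boldsymbol u}\le2t$. Thus $\mathbb E\sum\tau_{\boldsymbol u}=O(n/w^2)\le N/2$. Chernoff's bound gives a failure probability of at most $\exp(-N/(6rq^w))\le\exp(-Kd^{1/3})$. A union bound over the at most $2^K$ sets completes this step.

*Step 2: an invariant cutting rule.* Go through all $\boldsymbol v\in\Sigma^V$ in lexicographic order. An occurrence of $\boldsymbol v$ in a block is *free* if it is at distance at least $d$ from all marks made for earlier strings. If $\boldsymbol v$ has at least $r$ free occurrences, mark all of them. Cut at every mark that has no other mark at distance less than $d$, and call the resulting trace $T(\boldsymbol x)$.

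Reorder the interior reads so that consecutive reads still overlap in $V$ symbols, and let $\boldsymbol y$ be the resulting string. We claim that the rule cuts $\boldsymbol y$ into exactly these reads.

The reordering maps the locations of $\boldsymbol x$ bijectively to those of $\boldsymbol y$, preserving $V$-substrings and membership in the union of the blocks. Every cut is at distance at least $d$ from all other marks. So whether a location between two consecutive cuts is free depends only on the marks between these cuts, including the cuts themselves. The two cuts are marked at steps determined by their $V$-substrings, which the reordering preserves. By induction on $\boldsymbol v$, marks are mapped to marks, and the claim follows.

*Step 3: counting reorderings.* Let $\boldsymbol x$ satisfy (a) and (b). Consider the blocks that neither contain a mark nor adjoin a block containing one. Their locations are always free, so no $V$-substring occurs $r$ times in them. By (b), at least $K/7$ blocks contain marks.

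Call a block *clean* if neither it nor its successor is bad. Fewer than $K/(25r)$ blocks are unclean. Marks in clean blocks are cuts, and the reads starting at them are distinct. Let $m_{\boldsymbol v}$ count the marks of $\boldsymbol v$ in clean blocks, so that $\sum m_{\boldsymbol v}\ge K/10$. If $0<m_{\boldsymbol v}<r$, then $\boldsymbol v$ has a mark in an unclean block. Each block holds marks of only one $\boldsymbol v$. Therefore

$$\sum_{\boldsymbol v:\,m_{\boldsymbol v}\ge r}m_{\boldsymbol v}\ge K/10-K/25\ge K/20.$$

View the reads as the edges of an Eulerian trail on the $V$-substrings at the cuts, with a separate source and sink. We use the last-exit property behind the BEST theorem [13]: if the edges leaving each vertex are reordered arbitrarily, except that the last one stays last, then following these orders again gives an Eulerian trail. Hence $\boldsymbol x$ has at least $\prod_{m_{\boldsymbol v}\ge r}(m_{\boldsymbol v}-1)!=q^{\Omega(K\log r)}$ distinct reorderings. By Step 2, they yield distinct strings with the same value of $T$.

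Distinct codewords have distinct values of $T$. So a trace code has at most $q^{n-\Omega(K\log r)}+q^{n-K\log r}$ words. ∎

## V. Optimal Codes Below the Critical Overlap

We now match Theorem 6 by a Gilbert–Varshamov argument. The windows at different cuts may overlap one another, so we estimate a fractional moment of the number of confusable strings.

**Theorem 8.** *If $A\ge4\log L$, then $\rho\le K(\Phi+O(1))$.*

*Proof.* Let $\beta=\Phi/d$, and note that $A/2\le\Phi\le A$. Let $\mathcal R$ be a largest subset of $\mathcal{RF}$ with a common $k$-prefix and a common $k$-suffix. Its density in $\Sigma^n$ is $e^{-O(n/L^2)}$. For $\boldsymbol x\in\mathcal R$, let $\Delta(\boldsymbol x)$ count the other strings of $\mathcal R$ that share a trace with $\boldsymbol x$.

Put $A_0=\lfloor A-3\log L\rfloor$, $\theta=A_0/D$ and $\delta=\epsilon/32$. If $A\le d/16$, then $\theta\ge1/8$ and $\beta\le1/16$. Otherwise $\theta=1-o(1)$ and $\beta\le1-\epsilon$. In both cases

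$$\theta\ge\beta+2\delta. \tag{3}$$

Let $\mathcal W=\bigcup_{\sigma=0}^{A_0}\Sigma^{V+\sigma}$, so that $|\mathcal W|\le2n/L^3$.

*Step 1: describing a confusable string.* Take the pieces of Lemma 4 for $\boldsymbol x$ and $\boldsymbol y$, numbered by their order in $\boldsymbol x$. Let $\boldsymbol u_j$ have location $\alpha_j$ in $\boldsymbol x$ and length $L+t_j$. For $j\ge2$, let it overlap its predecessor in $V+s_j$ symbols in $\boldsymbol x$, and in $V+s'_j$ symbols in $\boldsymbol y$. Comparing lengths gives $\sum s_j=\sum s'_j=:E$. With $T=\sum t_j$,

$$n=V+md+T-E. \tag{4}$$

We have $\alpha_j-\alpha_{j-1}=d+t_{j-1}-s_j$. So $\alpha$ belongs to the set $\mathcal A_{m,E}$ of sequences $0=\alpha_1<\dots<\alpha_m\le n-L$ with gaps at least $\epsilon d/2$ and

$$\sum_{j\ge2}|\alpha_j-\alpha_{j-1}-d|\le T+E.$$

Let $\sigma_j=\min\{s'_j,A_0\}$, so that $\sigma_j\ge\theta s'_j$. Let $\boldsymbol w_j\in\mathcal W$ be the $(V+\sigma_j)$-prefix of $\boldsymbol u_j$, and let $\mu(\boldsymbol w)$ count the $j\ge2$ with $\boldsymbol w_j=\boldsymbol w$. Given $\boldsymbol x$, the string $\boldsymbol y$ is determined by:

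- the sequences $\alpha$, $(s_j)$ and $(s'_j)$;
- the list of overlaps of $\boldsymbol y$, from left to right;
- for each $\boldsymbol w$, the order in which the pieces with $\boldsymbol w_j=\boldsymbol w$ appear in $\boldsymbol y$.

Indeed, the part of $\boldsymbol y$ already built and the next overlap reveal $\boldsymbol w_j$ for the next piece. The number of choices in the last item is

$$\prod_{\boldsymbol w}\mu(\boldsymbol w)!\le\prod_{j\ge2}\mu(\boldsymbol w_j)\le q^{-\theta E}\prod_{j\ge2}f_\mu(\alpha_j),\qquad\text{where } f_\mu(i)\triangleq\sum_{\sigma=0}^{A_0}q^\sigma\mu(\boldsymbol x_{i+[V+\sigma]}).$$

Consequently,

$$\Delta(\boldsymbol x)\le\sum_{m,E,\mu}\binom{E+m}{m}^3q^{-\theta E}Z,\qquad Z\triangleq\sum_{\alpha\in\mathcal A_{m,E}}\prod_{j\ge2}f_\mu(\alpha_j). \tag{5}$$

Here $\mu$ ranges over the nonnegative integer functions on $\mathcal W$ with sum $m-1$. Since $m\le n$, $E\le n^2$ and $|\mathcal W|\le2n/L^3$, the first sum has $e^{O(n/L^2)}$ terms.

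*Step 2: two estimates of $Z$.* Fix $m,E,\mu$, and let $\boldsymbol x$ be uniform in $\Sigma^n$. Write $\|Z\|=(\mathbb EZ^{1/L})^L$. We have

$$\bar f\triangleq\mathbb Ef_\mu(i)=(m-1)q^{-V}=O(q^A/d).$$

Values of $f_\mu$ at locations at least $L$ apart are independent.

Let $g=\lceil2L/(\epsilon d)\rceil\le L$, and split $\{2,\dots,m\}$ into residue classes $J_c$ modulo $g$. Let $Z_c$ be the sum of $\prod_{j\in J_c}f_\mu(\alpha_j)$ over the $N_c$ distinct restrictions of $\mathcal A_{m,E}$ to $J_c$. Then $Z\le\prod_cZ_c$. By the inequalities of Jensen and Hölder,

$$\|Z\|\le(\mathbb EZ^{1/g})^g\le\prod_c\mathbb EZ_c=\bar f^{\,m-1}\prod_cN_c.$$

A restriction is determined by the successive differences of $\alpha_j-(j-1)d$ along $\{1\}\cup J_c$. These form an integer vector whose absolute values sum to at most $T+E$. With $\xi=\delta\beta/g=\Theta(A/L)$,

$$N_c\le q^{\xi(T+E)}\Big(\sum_{i\in\mathbb Z}q^{-\xi|i|}\Big)^{|J_c|}\le q^{\xi(T+E)}\,O(L/A)^{|J_c|}.$$

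Hence

$$\|Z\|\le q^{\delta\beta(T+E)+O(K)}\Big(\frac{q^AL}{Ad}\Big)^{m-1}. \tag{6}$$

For the second estimate, note that $Z\le q^{A(m-1)}\prod_{i=0}^{n-L}(1+q^{-A}f_\mu(i))$. Hölder's inequality over the residue classes of $i$ modulo $L$ gives

$$\|Z\|\le q^{A(m-1)}(1+q^{-A}\bar f)^n\le q^{A(m-1)+O(K)}. \tag{7}$$

Taking the smaller of (6) and (7), we get $\|Z\|\le q^{m\Phi+\delta\beta(T+E)+O(K)}$.

*Step 3: summation.* By (4), $m\Phi\le\beta(n-T+E)$. Also $\binom{E+m}{m}^3\le q^{\delta E+O(K)}$. By (3), every term of (5) therefore has $\|\cdot\|$ at most $q^{\beta n+O(K)}$. Since $t\mapsto t^{1/L}$ is subadditive, the average of $\Delta^{1/L}$ over $\mathcal R$ is at most

$$e^{O(n/L^2)}q^{(\beta n+O(K))/L}.$$

As $n/L\le K$, half of the strings in $\mathcal R$ have $\Delta\le q^{\beta n+O(K)}$. Choosing codewords greedily among them gives redundancy $\beta n+O(K)$. ∎

## VI. Codes Near the Critical Overlap

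In this section $D\ge1$ and $A<4\log L$. Thus $V=\log n+O(\log L)$ and $D=O(\log L)$. Let $2\le\nu\le2(\log L)^{1/5}$ be an integer, and set

$$r\triangleq2\nu^2,\qquad P\triangleq\lceil q^AL^{4/\nu}\rceil.$$

By (2), $rD=o(\min\{d,V\})$.

The idea is to divide the string into $P$ parts, so that the repeats within a part form small clusters. A false assembly must reroute the string through some cluster, and a checksum will detect this.

Give coordinate $i$ the *colour* $\lfloor iP/n\rfloor$, and let $\tilde{\boldsymbol x}$ be the string of coloured symbols of $\boldsymbol x$. The *vertex* at location $i$ is $\tilde{\boldsymbol x}_{i+[V]}$. A vertex is *branching* if its occurrences are followed by two different coloured symbols, or are preceded by two different ones. A *hub* is a location carrying a branching vertex. Two hubs are *linked* if they carry the same vertex or are at most $D$ apart. The connected components under linking are the *clusters*.

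**Lemma 9.** *At least $q^ne^{-12n/L^2}$ strings of $\mathcal{RF}$ have fewer than $r$ hubs in every cluster.*

*Proof.* We apply Lemma 3 to three families of events.

1. Two $k$-substrings are equal. The load is at most $L^{-2}$.
2. Two $\lceil V/2\rceil$-substrings at distance between $1$ and $2V$ are equal. The load is at most $4V^2q^{-V/2}\le L^{-2}$.
3. Take locations $\kappa_0,\dots,\kappa_\nu$ pairwise more than $2V$ apart, a tree on $\{0,\dots,\nu\}$, and an offset $o_e\in[0,2rD]$ for each edge $e$. The event is that for each edge $e=\{b,c\}$, the vertices at $\kappa_b-o_e$ and $\kappa_c-o_e$ coincide.

An event of the third family has probability at most $q^{-\nu V}$, as is seen by exposing the disjoint neighbourhoods of the $\kappa_b$ along the tree. It is empty unless the colours match. So, given one end of an edge, there are at most $2n/P$ choices for the other. The load is thus at most

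$$2V\big((\nu+1)(2rD+1)\cdot2q^A/P\big)^\nu\le L^{-3+o(1)}\le L^{-2}.$$

Suppose that no event occurs, but that there is a connected set $H$ of $r$ hubs. Delete $rD$ symbols from each end of the vertex at one of them, and call the result $\boldsymbol z$. Follow a copy of $\boldsymbol z$ along a spanning tree of $H$. A link between equal vertices transfers the copy at the same offset. A link between nearby hubs keeps the copy and changes its offset by at most $D$. So the vertex at each $i\in H$ contains a copy of $\boldsymbol z$, at a location $\kappa(i)\in[i,i+2rD]$.

Since $i$ is a hub, its vertex has another occurrence that continues differently on the right or on the left. Let $\kappa'(i)$ be the location of the corresponding copy of $\boldsymbol z$. The pair $(\kappa(i),\kappa'(i))$ and the side determine $i$, because the vertex at $i$ ends, or begins, exactly where the agreement around the two copies stops.

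Let $\mathcal Z$ be the set of all $\kappa(i)$ and $\kappa'(i)$. Then $r\le2|\mathcal Z|(|\mathcal Z|-1)$, so $|\mathcal Z|>\nu$. By the second family, the elements of $\mathcal Z$ are more than $2V$ apart. They are connected by equalities of the form appearing in the third family. A subtree on $\nu+1$ of them gives an event of that family, a contradiction. ∎

Consider a string as in Lemma 9. A *passage* is a maximal sequence of consecutive hubs with gaps at most $D$. It lies in one cluster and spans fewer than $rD$ locations. Its *word* is the substring of $\tilde{\boldsymbol x}$ from the symbol before its first vertex to the symbol after its last vertex. Its *signature* records:

- the lexicographic rank of its first vertex among the vertices of its cluster;
- the symbol preceding that vertex, and the symbol following the vertex at each of its hubs, each with a bit saying whether the colour changes there.

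There are at most $Q=r^2(2q)^r$ signatures. A non-branching vertex has a unique continuation. Hence the signature determines the word, given the cluster's vertices and the set of $(V+1)$-substrings of $\tilde{\boldsymbol x}$.

Choose a prime $Q<p\le2Q$, and identify the signatures with distinct elements of $\mathbb F_p$. A passage with signature $t$ has the *label*

$$(t,t^2,\dots,t^r)\in\Gamma\triangleq\mathbb F_p^r.$$

A passage touching an end of the string has no word, and gets label $0$. Note that $\log|\Gamma|=O(\nu^4)$. By Newton's identities, two multisets of signatures of the same size, at most $r$, are equal if their labels have the same sum. Let $F_{\boldsymbol x}(i)$ be the sum of the labels of the passages that start before location $i$.

**Construction A.** Fix a map $\chi:\Sigma^k\to\{\bot\}\cup([P]\times\Gamma)$, and let $d'=d-rD$. A location $i\in[n-k+1]$ is an *anchor* of $\boldsymbol x$ if $\chi(\boldsymbol x_{i+[k]})\ne\bot$. We say that $\boldsymbol x$ *obeys* $\chi$ if any $d'$ consecutive locations in $[n-k+1]$ include an anchor, and every anchor $i$ satisfies

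$$\chi(\boldsymbol x_{i+[k]})=\big(\lfloor iP/n\rfloor,\ F_{\boldsymbol x}(i)\big).$$

The code $\mathcal C_A$ consists of the strings of Lemma 9 that obey $\chi$ and have prescribed symbols at all coordinates within distance $k$ of an end or of a change of colour. □

**Lemma 10.** *$\mathcal C_A$ is a trace code.*

*Proof.* Suppose that codewords $\boldsymbol x\ne\boldsymbol y$ share a trace. Take the pieces of Lemma 4, numbered by their order in $\boldsymbol x$. Let $\alpha_j$ and $e_j$ be the locations in $\boldsymbol x$ of the first and last $V$-substrings of $\boldsymbol u_j$. Since $e_j-\alpha_j\ge d$, there is an anchor $a_j\in(\alpha_j,e_j-rD]$. Its $k$-substring lies in $\boldsymbol u_j$. So the corresponding location of $\boldsymbol y$ is an anchor with the same colour and the same value of $F$. Denote this value by $F_j$.

First, each piece has the same colours in both strings. If it contains a change of colour in either string, then it contains a $k$-substring in prescribed coordinates, and so has the same location in both. Otherwise its colour is that of its anchor. It follows that $\tilde{\boldsymbol x}$ and $\tilde{\boldsymbol y}$ have the same $(V+1)$-substrings and the same branching vertices.

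By part 3 of Lemma 4, $\alpha_j$ is a hub for $j>1$, and $e_j$ is a hub for $j<m$. Hence any two consecutive hubs of either string lie in a common piece. The two strings therefore induce the same partition of the branching vertices into clusters.

Since $0\le e_j-\alpha_{j+1}<D$, the hubs $\alpha_{j+1}$ and $e_j$ belong to one passage, which we call a *junction*. Define the junctions of $\boldsymbol y$ likewise. Distinct overlaps give distinct junctions, and all junctions are more than $D$ locations from the ends. Every other passage lies inside one piece and is the same in both strings.

Among these other passages of $\boldsymbol u_j$, let $\mathrm{in}_j$ be the sum of the labels of those starting before its anchor, and let $\mathrm{out}_j$ be the sum for the rest. If $\boldsymbol u_{j'}$ follows $\boldsymbol u_j$ in either string, their junction starts between their anchors. Its label is therefore

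$$(F_{j'}-\mathrm{in}_{j'})-(F_j+\mathrm{out}_j). \tag{8}$$

Consider the cluster of the junction between $\boldsymbol u_1$ and $\boldsymbol u_2$ in $\boldsymbol x$. Let $J$ be the set of $j<m$ such that the last vertex of $\boldsymbol u_j$ is in this cluster. Let $J'$ be the set of $j'>1$ such that the first vertex of $\boldsymbol u_{j'}$ is in it. In each string, the junctions in this cluster match $J$ bijectively with $J'$, and $|J|<r$. By (8), their labels have the same sum in both strings. So some junction of $\boldsymbol y$ has the same signature, and hence the same word, as the chosen junction of $\boldsymbol x$.

The $D$ locations preceding a passage are not hubs. So the agreement between the two strings extends back to $D$ symbols before the first vertex of this junction. The resulting common substring contains the $k$-suffix of $\boldsymbol u_1$, followed by the next symbol of $\boldsymbol x$. That suffix occurs only once in $\boldsymbol y$, which contradicts part 3 of Lemma 4. ∎

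**Theorem 11.** *If $D\ge1$ and $A<4\log L$, then $\rho\le K(\Phi+O((\log L)^{4/5}))$. If also $A\le-\epsilon\log L$, then $\rho=O(K)$.*

*Proof.* Choose the values of $\chi$ independently: $\bot$ with probability $1-1/d$, and otherwise uniformly in $[P]\times\Gamma$. Fix a string of Lemma 9. Its $k$-substrings are distinct. So a given set $S$ is its set of anchors, all with correct values, with probability at least $(dP|\Gamma|)^{-|S|}e^{-2K}$.

Let $h=\lfloor d/(2+\log P)\rfloor$. Start at $-1$ and take independent uniform steps from $\{d'-h+1,\dots,d'\}$ until leaving $[n-k+1]$. Every possible set $S$ of visited locations meets any $d'$ consecutive locations, has size at most $n/(d'-h)$, and has probability at most $h^{-|S|}$. Thus $\sum_Sh^{-|S|}\ge1$, and the string obeys $\chi$ with probability at least

$$e^{-2K}\Big(\frac{h}{dP|\Gamma|}\Big)^{n/(d'-h)}.$$

Choose $\chi$ by averaging. Choose the $O(kP)=O(K)$ prescribed symbols by the pigeonhole principle. Since $n/(d'-h)=K(1+O(1/(2+\log P)))$, we obtain

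$$\rho\le K\big(\log P+O(\nu^4+\log(2+\log P))\big).$$

For the first claim take $\nu=\lceil(\log L)^{1/5}\rceil$. Then $\log P\le A^++4(\log L)^{4/5}+1$, while $\Phi\ge A^+-O(\log\log L)$. For the second take $\nu=\lceil4/\epsilon\rceil$, which gives $P=1$. ∎

## VII. An Efficient Construction of Trace Codes

Throughout this section we assume (1). We interleave a pilot with the data one symbol at a time. The encoder chooses each block by looking one block ahead, and this single step enforces both the run-length constraint and the absence of harmful repeats.

Let $f=\lceil4\log L/R_0\rceil$. Place the marker $1\,0^f\,1$ at every multiple of $d$, truncating it at the end of the string if necessary. Number the remaining coordinates $0,1,2,\dots$. For an integer $I$, put $\beta=I/(d-f-2)$. The $j$-th of these coordinates is a *pilot* coordinate if $\lfloor(j+1)\beta\rfloor>\lfloor j\beta\rfloor$, and a *data* coordinate otherwise. This layout has period $d$.

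Since $L=O(d)$, there is a constant $C$, independent of $I$, such that every interval of length $\ell\le L$ has at least $\beta\ell-Cf$ pilot coordinates and at least $(1-\beta)\ell-Cf$ data coordinates. Set

$$I\triangleq\lceil A+(2C+1)f\rceil,\qquad h\triangleq\lfloor\beta L-Cf\rfloor\ge1.$$

Then $1-\beta=R_0-o(1)$. Fill the pilot coordinates with a periodically repeated de Bruijn cycle of order $h$.

Two distinct locations in $[0,n-L]$ are *similar* if they are congruent modulo $d$ and their $L$-substrings hold the same pilot symbols. The numbers of pilot coordinates preceding them are then distinct and congruent modulo $q^h$. Hence each location is similar to at most $n/q^h$ others. A *violation* is either a run $0^f$ outside the markers, or a pair of similar locations with equal $V$-substrings.

Divide the coordinates into blocks of length $L$, the last possibly shorter. A filling of the data coordinates of the first several blocks is *admissible* if these blocks contain no violation. It is *safe* if it is admissible and either covers all blocks, or stays admissible with probability at least $3/4$ when the next block is filled uniformly.

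**Lemma 12.** *The empty filling is safe. If a safe filling is incomplete, then at least half of the fillings of the next block keep it safe.*

*Proof.* Fix any filling, and fill the next two blocks uniformly. Consider the violations that end in the second of these blocks. The run, or the later of the two equal substrings, lies within the two random blocks.

A run outside the markers has at least $(1-\beta)f-1$ data coordinates. So violations of the first kind have total probability at most $Lq^{1-(1-\beta)f}\le q/L$. In a violation of the second kind, each data symbol of the later substring must equal an earlier symbol. These violations have total probability at most

$$L\cdot nq^{-h}\cdot q^{-(1-\beta)V+Cf}\le Lq^{A-\beta d+2Cf+1}\le Lq^{1-f}.$$

The sum of the two bounds is below $1/16$. The same estimate applies to violations within the first block of the string, so the empty filling is safe.

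Now extend a safe filling by a uniform block. The result is inadmissible with probability at most $1/4$. By Markov's inequality, it is admissible but unsafe with probability at most $(1/16)/(1/4)=1/4$. ∎

**Construction B.** Fill the blocks from left to right, listing in lexicographic order the fillings of the next block that keep the filling safe. For the first and last blocks, take the first entry of the list. For any other block with $b$ data coordinates, use the next $b-1$ message symbols to select one of the first $q^{b-1}$ entries. Denote the resulting code by $\mathcal C_B$. □

**Theorem 13.** *$\mathcal C_B$ is a trace code of rate $R_0-O(\log\log n/\log n)$, with deterministic encoding and decoding in time $n^{O(1)}$.*

*Proof.* By Lemma 12 the encoder never fails. Each list is computed by examining at most $q^{2L}=n^{O(1)}$ fillings. The redundancy is at most

$$K(I+f+2)+n/L+O(L)=K\big(A+O(\log\log n)\big),$$

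which gives the stated rate.

The decoder knows the first block. Suppose it knows a prefix of length $e$, where $L\le e<n$. It searches for a read $\boldsymbol u$ and a location $i\le e-V$, with $e<i+|\boldsymbol u|\le n$, such that when $\boldsymbol u$ is placed at $i$:

- its runs $0^f$ fall on markers;
- its first $L$ symbols agree with the pilot;
- its $V$-prefix agrees with the known symbols.

The read containing the $(V+1)$-substring at $e-V$, placed at its true location, meets these conditions.

Conversely, suppose $(\boldsymbol u,i)$ meets them, and let $i'$ be the true location of $\boldsymbol u$. Every read contains the run $0^f$ of some marker, so $i'\equiv i\pmod d$. If $i'\ne i$, the two locations are similar and have equal $V$-substrings, which is a violation. Hence $i'=i$, and the known prefix grows.

Once the codeword is known, the decoder recomputes the lists and recovers the message. ∎

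## VIII. Conclusion

We determined the second-order term of the optimal rate of trace codes for logarithmic read lengths and $\gamma<1/a$. More generally, under (2) we found the optimal redundancy up to $O(1)$ symbols per read whenever the overlap is outside a window of width $O(\log\ell_{\min})$ around $\log n$. Inside the window the error is $O((\log\ell_{\min})^{4/5})$ per read, and at the critical overlap it is provably unbounded.

Three questions remain open. First, at $\gamma=1/a$ our bounds on the redundancy per read are of orders $\log\log\log n$ and $(\log\log n)^{4/5}$, and they do not match. Second, we have not identified the constant in the third-order term. Third, the codes of Sections V and VI are not constructive. Construction B is, but its running time is a polynomial whose degree grows with $a$, and its rate may fall short of the optimum by a constant multiple of $\log\log n/\log n$. We do not know whether polynomial-time codes can attain the optimal second-order term.
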